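\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\scat}{\mathfrak{D}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\Iuf}{I_{\mathrm{uf}}}
\newcommand{\Nuf}{N_{\mathrm{uf}}}
\newcommand{\lra}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Positive sets and convexity in every seed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

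\begin{abstract}
In \cite{CMN}, Cheung, Magee and N\'ajera Ch\'avez prove that a closed subset $S$ of the real tropicalization of a cluster variety is positive exactly when it is broken line convex. They leave open whether it is enough for $S$ to be convex in the linear structure of each seed. We show that this is enough for all closed sets if and only if the variety has finite type. For neighborhoods of the origin, we show that it is enough, in any dimension, when the cluster complex is dense or the quiver is acyclic. In general it is not: we construct a four dimensional rational polytope around the origin which is convex in every seed and is not positive.
\end{abstract}

\section{Introduction}

Cluster varieties are the geometric counterpart of the cluster algebras of Fomin and Zelevinsky (\cite{FG}, \cite{GHK}). Gross, Hacking, Keel and Kontsevich showed in \cite{GHKK} how to compactify them in the manner of toric geometry. If $V$ is a cluster variety, the integral points of $V^\trop(\R)$ index theta functions for the dual $V^\vee$, and these multiply by a rule $\vartheta_p\vartheta_q=\sum_r\alpha(p,q,r)\vartheta_r$. A closed set $S\subset V^\trop(\R)$ is \emph{positive} if
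\[
p\in aS,\quad q\in bS,\quad \alpha(p,q,r)\neq0\qquad\Longrightarrow\qquad r\in(a+b)S
\]
for all integers $a,b\geq0$. Such a set defines a graded ring, as a convex polytope does in the toric case.

The main theorem of \cite{CMN} says that $S$ is positive if and only if it is \emph{broken line convex}, meaning that it contains each broken line segment joining two of its rational points. To apply this criterion one has to follow broken lines through a scattering diagram, whose walls may be dense. There is a simpler notion, going back to Fock and Goncharov in the case of functions, which makes no reference to the scattering diagram.

\begin{definition}
A subset $S$ of $V^\trop(\R)$ is \emph{seed convex} if each seed identifies it with a convex subset of a real vector space.
\end{definition}

Positivity only sees rational points, so in the theorems below $S$ always denotes a closed set whose rational points are dense in it. If such a set is positive, it is seed convex. The converse is raised in \cite[Remark~6.2]{CMN}. The closest earlier result is due to Mandel \cite{Man}, who proved in dimension two that a piecewise linear function is convex along broken lines if it is convex in every seed. Broken line convexity has since been developed in \cite{FM} and \cite{CMMM}, and convexity in all charts is studied abstractly in \cite{EHM}. As far as we know, the converse has remained open in higher dimension.

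Our first result settles the question for arbitrary $S$, for all the varieties considered in \cite{CMN}.

\begin{theorem}\label{thm:finite}
Let $V$ be a cluster variety, a quotient of a cluster $\cA$-variety, or a fiber of a cluster $\cX$-variety. If the underlying seed has finite type, then $S\subset V^\trop(\R)$ is positive if and only if it is seed convex. Otherwise, there is an integral point $p$ such that the seed convex set $\{p\}$ is not positive.
\end{theorem}

The sets of main interest for compactifications contain the origin in their interior. For these the equivalence extends well beyond finite type.

\begin{theorem}\label{thm:origin}
Let $V^\vee$ be a cluster variety of type $\cA$, with any frozen directions. Assume one of the following:
\begin{enumerate}
\item[(a)] the cluster complex is dense;
\item[(b)] the fixed data is skew-symmetric, and for some seed the quiver on the unfrozen directions is acyclic;
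\item[(c)] there are at most two unfrozen directions.
\end{enumerate}
If $S\subset V^\trop(\R)$ contains the origin in its interior, then $S$ is positive if and only if it is seed convex.
\end{theorem}

Condition (a) holds in affine type and for all marked surfaces other than closed surfaces with one puncture (\cite{Yur1}, \cite{Yur2}). Condition (b) allows wild quivers of any size. Some condition is needed, as our last result shows.

\begin{theorem}\label{thm:example}
Let $V^\vee$ be the $\cA$-variety of the quiver with vertices $0,1,2,3$, one arrow $0\to1$, and double arrows $1\rightrightarrows2\rightrightarrows3\rightrightarrows1$. There is a compact rational polytope in $V^\trop(\R)\cong\R^4$, with the origin in its interior, which is seed convex and not positive.
\end{theorem}

Among $\cA$-varieties satisfying the injectivity assumption of \cite{GHKK}, four is the least dimension of such an example. Indeed, a skew form in three variables is degenerate, so Theorem~\ref{thm:origin}(c) covers all smaller dimensions.

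The proofs use three different ideas. In finite type, and when the cluster complex is dense, we compare $S$ with tropicalized global monomials. For acyclic quivers we show that each wall is either seen by a seed or imposes no condition on $S$. The induction there is modeled on the work of Schofield \cite{Sch} and Derksen-Weyman \cite{DW} on general representations. For Theorem~\ref{thm:example} we find a wall which does impose a condition and which no seed sees. The example was suggested by two known features of the Markov quiver: Zhou's second cluster structure \cite{Zhou}, and the difference between its cluster and stability scattering diagrams (\cite{Mou}, \cite{CMQ}).

We do not determine all varieties for which the conclusion of Theorem~\ref{thm:origin} holds. In particular, we do not know whether a reddening sequence is sufficient, and we prove (b) only for skew-symmetric data.

\subsection*{Structure of the paper}
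Section~\ref{sec:back} collects the background. Section~\ref{sec:seed} examines how a seed convex function behaves at a wall. Section~\ref{sec:functionals} treats finite type and dense cluster complexes, and Section~\ref{sec:acyclic} treats acyclic quivers. In Section~\ref{sec:main} we deduce Theorems~\ref{thm:finite} and~\ref{thm:origin}, and then construct the example.

\section{Background}\label{sec:back}

\subsection{Cluster varieties and tropical mutation}\label{sec:reduction}

We use the fixed data $N$, $\Nuf$, $N^\circ$, $M^\circ$, $\{\cdot,\cdot\}$, $(d_i)$ of \cite[Section~2.2]{CMN}, and an initial seed $(e_i)$. For $n\in\Nuf$ put $w_n=\{n,\cdot\}\in M^\circ$. For $i\in\Iuf$ and $x\in M_\R$ put $v_i=w_{e_i}$ and $x_i=\lra{d_ie_i,x}$. The exchange matrix is $\epsilon_{ij}=\{e_i,e_j\}d_j$, and $[a]_+=\max(a,0)$. Let $N^+$ be the set of non-zero sums of the $e_i$, $i\in\Iuf$. For $n\in N^+$, let $n^\circ$ be the primitive vector of $N^\circ$ on the ray through $n$.

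Mutation at $k\in\Iuf$ replaces $e_k$ by $-e_k$, and $e_i$ by $e_i+[\epsilon_{ik}]_+e_k$ for $i\ne k$. It comes with the piecewise linear bijection
\[
T_k(x)=x+[x_k]_+v_k
\]
of $M_\R$. A \emph{seed} $\s=(e_{i;\s})$ is always given together with a sequence of mutations leading to it from the initial seed. We let $T_\s$ be the composite of the corresponding maps, and $v_{i;\s}=w_{e_{i;\s}}$. Thus $S$ is seed convex when every $T_\s(S)$ is convex. Two mutations in the same direction compose to a linear isomorphism of seeds, so we may change the initial seed freely.

For each $V$ in Theorem~\ref{thm:finite}, the space $V^\trop(\R)$ is a subquotient $E_1/E_0$ of the corresponding space for $\cA_{\mathrm{prin}}$. Here $E_1$ contains all the $v_i$, and all the $x_i$ vanish on $E_0$. The maps $T_\s$ descend to $E_1/E_0$, so $S$ is seed convex exactly when its preimage in $E_1$ is. The same holds for positivity, by \cite[Lemmas~2.12, 2.13 and Remark~2.14]{CMN}. When $V^\vee$ has type $\cA$, the space $E_1$ is the whole space, and neighborhoods of the origin lift to neighborhoods of the origin. We may therefore assume from now on that \emph{$V^\vee$ has type $\cA$ and the $v_i$ are linearly independent}.

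\subsection{Scattering diagrams and theta functions}

Let $\scat$ be the cluster scattering diagram in $M_\R$. A point of a rational hyperplane is \emph{general} if it lies on no other rational hyperplane. A generic broken line with exponent $m$ moves with velocity $-m$. When it crosses $n^\perp$, its exponent may change to $m+aw_n$ if $z^{aw_n}$ occurs in $\Phi^{|\lra{n^\circ,m}|}$, where $\Phi$ is the product of the scattering functions at the crossing point. The \emph{broken line segments} of \cite{CMN} are the segments of generic broken lines and their limits with fixed exponents. We use the following facts from \cite{GHKK}.

\begin{enumerate}
\item[(S1)] We may choose $\scat$ so that each scattering function is $(1+z^{w_n})^c$, with $n\in N^+$ normal to the wall and $c$ a positive integer, and so that $(e_i^\perp,1+z^{v_i})$ is the only wall in $e_i^\perp$ (Theorem~1.13, Remark~1.29).
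\item[(S2)] The map $T_\s$ carries $\scat$ to the scattering diagram of $\s$, up to equivalence, and broken lines to broken lines. Where it is linear, it acts on exponents by its derivative (Theorem~1.24, Proposition~3.6).
\item[(S3)] Let $C^\pm_\s=\{x:\pm\lra{e_{i;\s},T_\s x}\geq0\text{ for all }i\in\Iuf\}$. These cones are bounded by walls and have no walls in their interiors, and every $T_\bt$ is linear on each of them. The neighbors of $C_\s^\pm$ across its facets are the $C^\pm_{\mu_k\s}$ (Construction~1.30, Section~2). The $C^+_\s$ are the \emph{chambers} of the \emph{cluster complex}. We write $C^\pm$ for the cones of the initial seed.
\item[(S4)] For any generic endpoint close enough to $r$, the number $\alpha(p,q,r)$ counts, with positive weights, the pairs of broken lines with that endpoint whose initial exponents are $p,q$ and whose final exponents sum to $r$ (Proposition~6.4).
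\end{enumerate}

\begin{theorem}[{\cite[Theorem~6.1]{CMN}}]\label{thm:CMN}
A closed subset of $V^\trop(\R)$ is positive if and only if it is broken line convex.
\end{theorem}

By (S2), a segment with rational endpoints which is straight in some seed is a broken line segment. So a positive set with dense rational points is seed convex, and only the converse needs proof.

\section{Seed convexity}\label{sec:seed}

A function $f:M_\R\to\R$ is \emph{seed convex} if it is positively homogeneous and every $f\circ T_\s^{-1}$ is convex. Convexity has its usual meaning here, opposite to the min-convexity of \cite{GHKK}. Sums and finite maxima of seed convex functions are seed convex. A closed seed convex neighborhood $S$ of the origin equals $\{f\leq1\}$, where $f(x)=\inf\{t>0:x\in tS\}$ is seed convex.

We write $\partial f(x)\subset N_\R$ for the set of subgradients of $f$ at $x$, and $f'(x;m)=\max_{\ell\in\partial f(x)}\lra{\ell,m}$ for the one-sided derivative.

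\begin{definition}
A \emph{seed wall} is a set $T_\s^{-1}(e_{k;\s}^\perp)$ with $k\in\Iuf$. Let $f$ be convex, let $n\in N^+$ be primitive, and let $x\in n^\perp$. We say that $f$ satisfies the \emph{bending inequality} at $(x,n)$ if
\begin{equation}\label{eq:bend}
2f(x)\leq f(x+m)+f(x-m-aw_n)
\end{equation}
for all $m\in M_\R$ and all real $a$ with $0\leq a\leq|\lra{n^\circ,m}|$. We say that $(x,n)$ is \emph{inert} for $f$ if $f(x)\leq f(x-tw_n)$ for all $t\geq0$.
\end{definition}

The bending inequality is a closed condition on $x$. By convexity it is equivalent to the local condition
\begin{equation}\label{eq:bend'}
f'(x;m)+f'(x;-m-aw_n)\geq0\qquad\text{for }0\leq a\leq|\lra{n^\circ,m}|.
\end{equation}

\begin{lemma}\label{lem:seedwall}
Let $x$ be a general point of a rational hyperplane, and suppose that $x$ lies on a seed wall. Then the hyperplane is $n^\perp$ for a primitive $n\in N^+$, the product of the scattering functions at $x$ is $1+z^{w_n}$, and every seed convex $f$ satisfies the bending inequality at $(x,n)$.
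\end{lemma}

\begin{proof}
Along the mutation sequence defining the seed wall, take the first seed $\s$ with $\lra{e_{k;\s},T_\s x}=0$ for some $k\in\Iuf$. Near $x$ the map $T_\s$ agrees with a linear map $L$. One checks on a single mutation that the transpose $L^*$ preserves $\Nuf$ and $N^\circ$, and that $L(w_{L^*n'})=w_{n'}$. Now (S1) and (S2) give the first two claims, with $n=L^*e_{k;\s}$.

As \eqref{eq:bend'} is local, we may assume for the last claim that $\s$ is the initial seed and $n=e_k$. We prove it for all $x\in e_k^\perp$. For $a=0$, inequality \eqref{eq:bend} holds because $f$ is convex. For $a=|m_k|$ it holds because $f\circ T_k^{-1}$ is convex and
\[
T_k(x+m)+T_k(x-m-|m_k|v_k)=2x=2T_k(x).
\]
The restriction of $f$ to $e_k^\perp$ is differentiable at almost every $x$. At such a point all subgradients take the same value on $v_k$, so the left side of \eqref{eq:bend'} is affine in $a$. This gives the intermediate values of $a$ for almost every $x$, and hence for every $x$.
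\end{proof}

\begin{lemma}\label{lem:criterion}
Let $f$ be seed convex. Suppose that for every general point $x\in n^\perp$ of a wall of $\scat$, either $x$ lies on a seed wall or $(x,n)$ is inert. Then $\{f\leq1\}$ is positive.
\end{lemma}

\begin{proof}
Suppose a generic broken line bends from $m$ to $m+aw_n$ at a point $y$. Finitely many walls contribute to the bend, and $y$ lies in their relative interiors. By (S1) the same bend is allowed at all general points $x\in n^\perp$ near $y$. We claim that \eqref{eq:bend} holds at such $x$ for $(tm,ta)$, for all $t>0$. If $x$ lies on a seed wall, this follows from Lemma~\ref{lem:seedwall}. If $(x,n)$ is inert, then
\[
f(x+tm)+f(x-tm-taw_n)\geq2f\left(x-\tfrac{ta}{2}w_n\right)\geq2f(x).
\]
Letting $x$ tend to $y$, we see that the slope of $f$ along the broken line does not decrease at $y$. Hence $f$ is convex along generic broken lines, and by continuity along all broken line segments. Now apply Theorem~\ref{thm:CMN}.
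\end{proof}

Our basic source of inert points is a path which bends twice and then returns in the direction it came from.

\begin{lemma}\label{lem:loop}
Let $n_1,n_2\in N^+$ be primitive and put $w_i=w_{n_i}$. Assume that $b=|\lra{n_2^\circ,w_1}|$ and $c=|\lra{n_1^\circ,w_2}|$ are non-zero. Let $w=a_1w_1+a_2w_2$, where $a_1,a_2>0$ and
\begin{equation}\label{eq:imag}
ba_1^2+ca_2^2\leq bc\,a_1a_2.
\end{equation}
Let $y\in n_1^\perp\cap n_2^\perp$. If a convex function $f$ satisfies the bending inequality at $(y+tw_i,n_i)$ for $i=1,2$ and all small $t>0$, then $f'(y;-w)\geq0$.
\end{lemma}

\begin{proof}
Put $g=f'(y;\cdot)$. Rescaling \eqref{eq:bend} around $y$ shows that $g$ satisfies the bending inequality at $(tw_i,n_i)$ for all $t>0$. By \eqref{eq:imag}, the number $\lambda=(ca_2-a_1)/a_1$ is positive.

Consider a path which comes from infinity to the point $w_1$ with exponent $-w$. Bend it there by $ca_2w_1$, which is the largest amount allowed. The new exponent is $\lambda a_1w_1-a_2w_2$, so the path reaches the ray $\R_{>0}w_2$. Bend it there by $(ca_2^2/a_1)w_2$. This is allowed, since \eqref{eq:imag} says that $ca_2^2/a_1\leq b\lambda a_1$. The final exponent is $\lambda w$.

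The function $g$ is convex along this path. Its slopes at $-\infty$ and $+\infty$ are $-g(-w)$ and $\lambda g(-w)$. Hence $g(-w)\geq0$.
\end{proof}

\section{Constructing supporting functions from seeds}\label{sec:functionals}

\subsection{Cluster functionals}

A \emph{cluster functional} is a function $\varphi=\eta\circ T_\s$, where $\eta\in N_\R$ satisfies $\lra{\eta,v_{i;\s}}\leq0$ for all $i\in\Iuf$. Up to sign conventions, the integral ones are the tropicalized global monomials of \cite[Sections~7--8]{GHKK}.

In the seed $\s$, each bend of a broken line adds a non-negative combination of the $v_{i;\s}$ to the exponent. So $\varphi$ is convex along broken line segments. In particular it is convex along generic rational straight segments in any seed, and hence it is seed convex.

Let $L_\s$ be the linear map which agrees with $T_\s$ on $C^+$, and put $\psi_\s=L_\s^{-1}\circ T_\s$. If $f$ is seed convex, then $f\circ\psi_\s^{-1}$ is convex and equals $f$ on $C^+$. Therefore
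\begin{equation}\label{eq:below}
\ell\circ\psi_\s\leq f\qquad\text{for all $\s$, whenever $\ell\in\partial f(x)$ with $x$ in the interior of $C^+$.}
\end{equation}
Let $K_\s\subset N_\R$ be the cone of those $\xi$ with $\lra{\xi,L_\s^{-1}v_{i;\s}}\leq0$ for all $i\in\Iuf$. For $\xi\in K_\s$ the function $\varphi_\xi=\xi\circ\psi_\s$ is a cluster functional, and every cluster functional has this form. Applying \eqref{eq:below} to it gives
\begin{equation}\label{eq:max}
\varphi_\xi=\max_\bt\,\xi\circ\psi_\bt\geq\xi .
\end{equation}
In particular $\varphi_\xi$ depends only on $\xi$.

The next lemma is a form of the tropical duality of \cite{NZ}.

\begin{lemma}\label{lem:dual}
If the cluster complex is dense, then $\bigcup_\s K_\s$ is dense in $N_\R$. In finite type, finitely many $K_\s$ cover $N_\R$.
\end{lemma}

\begin{proof}
In finite type the chambers are finite in number and cover $M_\R$. So in both cases some chamber meets the interior of $C^-$, and equals $C^-$ by (S3). Crossing facets, we find that every chamber is of the form $C_\s^-$.

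Given $\xi\in N_\R$, choose $u\in M_\R$ with $\lra{n,u}=\lra{\xi,w_n}$ for all $n\in\Nuf$. The map $\xi\mapsto u|_{\Nuf}$ is linear and surjective, because the $v_i$ are independent. It is thus enough to show that $u\in C^-_\s$ implies $\xi\in K_\s$.

Define the degree of a subtraction-free rational function on $V^\vee$ by evaluating it in $(\R,\max,+)$, with $\deg z^m=\lra{\xi,m}$ on the initial torus. After mutation at $k$, the character $z^m$ of the new torus is the function $z^m(1+z^{v_k})^{-m_k}$ on the old one. It has degree $\lra{\xi',m}$, where $\xi'=\xi-[\lra{\xi,v_k}]_+d_ke_k$. For $n\in\Nuf$ we get
\[
\lra{\xi',w_n}=\lra{n,u}+[u_k]_+\{e_k,n\}=\lra{n,T_ku}.
\]
By induction, the degrees of the characters of the torus of $\s$ are given by a covector $\eta$ with $\lra{\eta,v_{i;\s}}=\lra{e_{i;\s},T_\s u}\leq0$.

For integral $p\in C^+$, the function $z^p$ is the cluster monomial $\vartheta_p$ (\cite[Proposition~3.8, Theorem~4.9]{GHKK}). In the seed $\s$ it is a Laurent polynomial with positive coefficients. One of its exponents is $T_\s p$, and the others are obtained by adding non-negative combinations of the $v_{i;\s}$. Computing its degree in both seeds gives $\lra{\xi,p}=\lra{\eta,T_\s p}$. Hence $\xi=\eta\circ L_\s$, and $\xi\in K_\s$.
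\end{proof}

\subsection{Finite type}

\begin{proposition}\label{prop:finite}
Assume finite type. Let $A\subset M_\R$ be an affine subspace stable under translation by all the $v_i$, and let $S\subset A$ be non-empty, compact and seed convex. Then $S$ equals
\[
\widehat S=\{y\in A:\varphi(y)\leq\max\nolimits_S\varphi\text{ for every cluster functional }\varphi\}.
\]
\end{proposition}

\begin{proof}
We use induction on $\dim A$, for all data of finite type at once. The case $\dim A=0$ is trivial, so let $\dim A>0$. By Lemma~\ref{lem:dual} and \eqref{eq:max}, $\varphi_\xi(y)$ is defined for all $\xi$ and is continuous in $(\xi,y)$. The set $\widehat S$ is closed and convex, and it is bounded because $\varphi_\xi\geq\xi$. As $S$ is convex, it is enough to show that each point $y$ of the boundary of $\widehat S$ in $A$ lies in $S$.

A covector $\xi_0$ which is constant on $A$ vanishes on the $v_i$. It is then invariant under all $T_\s$, and $\varphi_{\xi+\xi_0}=\varphi_\xi+\xi_0$. So $\widehat S$ is already cut out by the $\varphi_\xi$ with $\xi$ in the unit sphere of a complement to the space of such $\xi_0$. By compactness, one of these satisfies $\varphi_\xi(y)=\max_S\varphi_\xi=:h$. Write $\varphi_\xi=\eta\circ T_\s$ as in the definition of a cluster functional. The covector $\eta$ is not constant on $A$, for otherwise we would have $\xi=\eta$. Since $T_\s(A)=A$, we may take $\s$ as the initial seed, so that $\varphi_\xi=\eta$.

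Put
\[
J=\{i\in\Iuf:\lra{\eta,v_i}=0\},\qquad A'=A\cap\{\eta=h\},\qquad S'=S\cap A',
\]
and freeze the directions outside $J$. The new data has finite type, and $A'$ is stable under translation by $v_i$ for $i\in J$. If $\bt$ is reached by mutations in $J$, then $\eta\circ T_\bt=\eta$. Hence $T_\bt(S')=T_\bt(S)\cap A'$ is convex.

Let $\varphi'=\eta'\circ T_\bt$ be a cluster functional of the new data. We have $\lra{\eta,v_{i;\bt}}=\lra{\eta,v_i}$, which is zero for $i\in J$ and negative for $i\in\Iuf\setminus J$. So for large $R$ the function $\varphi'+R\eta=(\eta'+R\eta)\circ T_\bt$ is a cluster functional of the old data. Therefore
\[
\varphi'(y)\leq\max_{x\in S}\bigl(\varphi'(x)+R(\lra{\eta,x}-h)\bigr).
\]
As $R\to\infty$, the right side tends to $\max_{S'}\varphi'$, by compactness of $S$. The induction hypothesis now gives $y\in S'$.
\end{proof}

\subsection{Dense cluster complexes}

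\begin{proposition}\label{prop:dense}
Assume that the cluster complex is dense, and let $f$ be seed convex. If $\alpha(p,q,r)\neq0$, then $f(r)\leq f(p)+f(q)$.
\end{proposition}

\begin{proof}
Consider a generic broken line with initial exponent $q$ and final exponent $m$, whose endpoint $x$ lies in the interior of a chamber. We claim that
\begin{equation}\label{eq:claim}
\lra{\ell,m}\leq f(q)\qquad\text{for all }\ell\in\partial f(x).
\end{equation}
By (S2) and (S3) the claim is unaffected by a change of initial seed, so we may assume that the chamber is $C^+$. Let $Y$ be the set of all points $\psi_\bt(q)$, and let $\xi\in\bigcup_\s K_\s$. The function $\varphi_\xi$ is convex along the broken line, with slope $-\varphi_\xi(q)$ at $-\infty$ and slope $-\lra{\xi,m}$ at the endpoint. With \eqref{eq:max} this gives
\[
\lra{\xi,m}\leq\varphi_\xi(q)=\sup\nolimits_Y\xi .
\]
These $\xi$ are dense by Lemma~\ref{lem:dual}, so finitely many of them positively span $N_\R$. Thus $Y$ is bounded, and by continuity $\lra{\xi,m}\leq\sup_Y\xi$ for all $\xi\in N_\R$. Taking $\xi=\ell$ and using \eqref{eq:below} proves \eqref{eq:claim}.

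Now suppose $\alpha(p,q,r)\neq0$, where we may assume $p,q\ne0$. By density we can take the endpoint $x$ in (S4) inside a chamber. Adding the inequalities \eqref{eq:claim} for the two broken lines gives $\lra{\ell,r}\leq f(p)+f(q)$ for $\ell\in\partial f(x)$. The subgradients of $f$ are bounded, so $\lra{\ell,r}=f(x)+\lra{\ell,r-x}$ tends to $f(r)$ as $x\to r$.
\end{proof}

\section{The walls of an acyclic quiver}\label{sec:acyclic}

In this section all $d_i$ equal $1$. Let $Q$ be the quiver on $\Iuf$ with $[\epsilon_{ij}]_+$ arrows $i\to j$, and assume that it is acyclic. Representations are complex, with maps along the arrows, and their dimension vectors lie in $\Nuf$. The Euler form $\chi=\dim\Hom-\dim\Ext^1$ satisfies
\[
\{\beta,\gamma\}=\chi(\gamma,\beta)-\chi(\beta,\gamma).
\]
In formulas we let a representation stand for its dimension vector, and we write $x(B)=\lra{B,x}$. A representation $B$ is \emph{$x$-semistable} if $x(B)=0$ and $x(L)\leq0$ for all $L\subset B$. These form an abelian subcategory, whose simple objects are called \emph{stable}. We call $E$ \emph{exceptional} if $\Hom(E,E)=\mathbb C$ and $\Ext^1(E,E)=0$. Such an $E$ has a dense orbit, and its dimension vector is primitive. A stable $E$ with $\chi(E,E)>0$ is exceptional. We use three known results.

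\begin{enumerate}
\item[(Q1)] At a general point $x$ of a wall of $\scat$ there is a non-zero $x$-semistable representation (\cite[Theorems~1.1 and~1.5]{Bri}).\footnote{The form is taken to be non-degenerate in \cite{Bri}. This can be arranged by adjoining sources to $Q$, which does not affect the walls with normal vector supported on $Q$.}
\item[(Q2)] Let $B$ be a general representation of dimension $\beta$ and let $L\subset B$. Then every representation of dimension $\beta$ has a subrepresentation of the same dimension as $L$, and $\chi(L,B/L)\geq0$ (\cite[Section~3]{Sch}).
\item[(Q3)] Every tilting module over a full subquiver of $Q$ corresponds to a cluster for the exchange matrix $-\epsilon$. This cluster consists of the initial variables outside the subquiver, together with one variable for each isomorphism class of indecomposable summands $T$. The latter has $\mathbf g$-vector $-\chi(\cdot,T)$. Its $F$-polynomial has constant term $1$, and its exponents are dimension vectors of subrepresentations of $T$ (\cite{CK}, \cite[Theorem~5.1]{DWZ2}).
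\end{enumerate}

Let $D(\beta)$ be the set of $x$ for which some representation of dimension $\beta$ is $x$-semistable. By (Q2), it is the rational polyhedral cone on which a general one is semistable.

\subsection{Constructing a seed from a real wall}

\begin{lemma}\label{lem:real}
If $E$ is exceptional of dimension $\gamma$, then $D(\gamma)$ lies in a seed wall.
\end{lemma}

\begin{proof}
Let $H$ be the path algebra of the support of $E$. We first recall why $H$ embeds in a sum of copies of $E$. Let $K$ be the kernel of the map $H\to E^j$ given by a basis of $\Hom(H,E)$. Since $H$ is hereditary and $H/K\subset E^j$, we have $\Ext^1(H/K,E)=0$. So every map $K\to E$ extends to $H$, and is therefore zero. As $K$ is projective and $E$ has full support, $K=0$.

Take the universal extension $0\to H\to\widetilde H\to E^l\to0$, for which $\Hom(E,E^l)\to\Ext^1(E,H)$ is bijective. By Bongartz's lemma \cite{Bon}, $E\oplus\widetilde H$ is a tilting $H$-module. Each of its indecomposable summands $T\not\cong E$ satisfies $\Hom(E,T)=0$. Indeed, if $E$ is not projective then $\Hom(E,\widetilde H)=\Hom(E,H)=0$. If $E$ is projective, then $\widetilde H=H$ and $E$ is the projective at a source, which maps to no other indecomposable projective. In either case $\chi(E,T)=0$.

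Let $\s$ be the seed given by (Q3), and let $k$ be the index of $E$. We have just seen that the $\mathbf g$-vectors with index different from $k$ vanish on $\gamma$. The $\mathbf c$-vectors form the basis dual to the $\mathbf g$-vectors (\cite[Theorem~1.2]{NZ}), so $\mathbf c_k=\pm\gamma$.

Under mutation at $j$, the numbers $x_i=\lra{e_i,x}$ change by $x_j\mapsto-x_j$ and
\[
x_i\mapsto x_i+[\epsilon_{ij}]_+x_j-\epsilon_{ij}[x_j]_+\qquad(i\neq j).
\]
This is the $Y$-pattern in $(\R,\max,+)$ with exchange matrix $-\epsilon$. The separation formula \cite[Proposition~3.13]{FZ4} therefore gives
\[
\lra{e_{k;\s},T_\s x}=\lra{\mathbf c_k,x}+\sum_{i\neq k}\epsilon_{ki;\s}\,F_i^\trop(x),
\]
where $F_i^\trop(x)$ is the maximum of $x$ on the exponents of the $i$-th $F$-polynomial.

If $x\in D(\gamma)$, then $E$ is $x$-semistable. So $x$ is non-positive on all subrepresentations of sums of copies of $E$, and hence on all subrepresentations of $\widetilde H$. Thus $F_i^\trop(x)=0$ for $i\neq k$, and $\lra{e_{k;\s},T_\s x}=0$.
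\end{proof}

\subsection{Imaginary walls are inert}

\begin{proposition}\label{prop:imag}
Let $f$ be seed convex, and let $\beta\in N^+$ satisfy $\chi(\beta,\beta)\leq0$. If $x\in D(\beta)$ is a general point of $\beta^\perp$, then $f(x)\leq f(x-tw_\beta)$ for all $t\geq0$.
\end{proposition}

\begin{proof}
We use induction on the total dimension $|\beta|$. Let $B$ be a general representation of dimension $\beta$, and put $w=w_\beta$.

\textbf{Step 1}: We move to the boundary of the wall. As $\chi(\beta,\beta)\leq0$, the support of $\beta$ contains an arrow, and hence a sink $i$ which receives an arrow. The simple representation at $i$ embeds in $B$, and $\{\beta,e_i\}>0$. So the ray $x+\R_{\geq0}w$ leaves $D(\beta)$. Let $y=x+t_0w$ be its last point in $D(\beta)$. Since $x$ is general, $t_0>0$. By convexity of $t\mapsto f(y-tw)$, it is enough to prove
\[
g(-w)\geq0,\qquad\text{where }g=f'(y;\cdot).
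\]
Let $\mathcal W$ be the category of $y$-semistable representations. Every subobject $L\subset B$ in $\mathcal W$ satisfies
\begin{equation}\label{eq:sub}
\{\beta,L\}=-x(L)/t_0\geq0,
\end{equation}
and the inequality is strict for some $L$, by the choice of $y$. The dimension vectors of $\mathcal W$ lie in $\Lambda=\{n\in N_\Q:\lra{n,y}=0\}$. Since $x$ is general, the kernel of $\{\beta,\cdot\}$ on $\Lambda$ is $\Q\beta$. Hence $\dim\Lambda=2$.

\textbf{Step 2}: We split $\beta$. Take the Harder-Narasimhan filtration of $B$ in $\mathcal W$ for the slope $\mu(\gamma)=\{\beta,\gamma\}/|\gamma|$. It has factors $B_1,\dots,B_r$ of strictly decreasing slopes, with $B_1\subset B$ and $r\geq2$. For $j>1$ we have $\Hom(B_1,B_j)=0$, so $\chi(B_1,B_j)\leq0$. The sum of these numbers is non-negative by (Q2), so they all vanish.

Let $\gamma_1$ and $\gamma_2$ be the dimension vectors of $B_1$ and $B_r$, and put $w_i=w_{\gamma_i}$. Since $\mu(\gamma_1)>0>\mu(\gamma_2)$, we have
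\[
\beta=a_1\gamma_1+a_2\gamma_2\ \text{ with }a_1,a_2>0,\qquad\chi(\gamma_1,\gamma_2)=0,\qquad b:=\{\gamma_2,\gamma_1\}=-\chi(\gamma_2,\gamma_1)>0.
\]
As $\dim\Lambda=2$, dimension vectors $\gamma,\gamma'\in\Lambda$ satisfy $|\beta|\{\gamma,\gamma'\}=|\gamma||\gamma'|(\mu(\gamma')-\mu(\gamma))$. So the semistability of $B_1$ for $\mu$ says that $w_1(L)\leq0$ for all $L\subset B_1$ in $\mathcal W$, and likewise for $B_r$ and $w_2$. Thus $y+tw_i\in D(\gamma_i)$ for all small $t\geq0$. For all but countably many $t$, this is a general point of $\gamma_i^\perp$.

\textbf{Step 3}: We examine the two pieces. Call $\gamma_i$ \emph{imaginary} if $\chi(\gamma_i,\gamma_i)\leq0$. The induction hypothesis then gives $f(y+tw_i)\leq f(y)$ for small $t$, so $g(w_i)\leq0$.

Otherwise call $\gamma_i$ \emph{real}. The stable factors at the general points $y+tw_i$ then have dimension proportional to $\gamma_i$, so they are copies of one exceptional representation $E_i$. In this case we replace $\gamma_i$ by the dimension vector of $E_i$, rescaling $a_i$, $w_i$ and $b$ to match. By Lemmas~\ref{lem:real} and~\ref{lem:seedwall} and continuity, $f$ satisfies the bending inequality at $(y+tw_i,\gamma_i)$ for all small $t\geq0$.

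Moreover $E_i$ is simple in $\mathcal W$. Indeed, for $0\neq L\subsetneq E_i$ we have $\Hom(E_i,L)=0$ and $\Ext^1(L,E_i)=0$, so $w_i(L)=\chi(L,E_i)-\chi(E_i,L)>0$. As $E_i$ is semistable at $y+tw_i$, this forces $y(L)<0$.

If $\gamma_1$ is real, a non-zero map $B\to E_1$ would be onto, and its kernel would violate \eqref{eq:sub}. If $\gamma_2$ is real, a non-zero map $E_2\to B$ would be injective, and its image would violate \eqref{eq:sub}. We obtain
\begin{equation}\label{eq:ratio}
a_1-ba_2=\chi(B,E_1)\leq0\ \text{ if $\gamma_1$ is real},\qquad a_2-ba_1=\chi(E_2,B)\leq0\ \text{ if $\gamma_2$ is real}.
\end{equation}

\textbf{Step 4}: We conclude, using $w=a_1w_1+a_2w_2$. If both $\gamma_i$ are imaginary, then sublinearity of $g$ gives $g(-w)\geq-a_1g(w_1)-a_2g(w_2)\geq0$.

If $\gamma_1$ is real and $\gamma_2$ is imaginary, apply \eqref{eq:bend'} at $(y,\gamma_1)$ with $m=a_2w_2$ and $a=a_1$. This is allowed by \eqref{eq:ratio}, and it gives $g(-w)\geq-a_2g(w_2)\geq0$. The other mixed case is symmetric.

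If both are real, then $a_1^2+a_2^2-ba_1a_2=\chi(\beta,\beta)\leq0$. Lemma~\ref{lem:loop} applies with $c=b$ and gives $g(-w)\geq0$.
\end{proof}

\section{The main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Assume finite type, and let $S$ be closed and seed convex. Choose finitely many covectors $\xi_j$ which positively span $N_\R$. The sets $S_R=S\cap\bigcap_j\{\varphi_{\xi_j}\leq R\}$ are seed convex, and compact by \eqref{eq:max}. By Proposition~\ref{prop:finite} with $A=M_\R$, each non-empty $S_R$ is an intersection of sublevel sets of cluster functionals. So it is broken line convex, and the same holds for the increasing union $S$. By Theorem~\ref{thm:CMN}, $S$ is positive.

Now assume infinite type. By \cite[Theorem~1.8]{FZ2} we may choose the initial seed so that $b=|\epsilon_{12}|$ and $c=|\epsilon_{21}|$ satisfy $bc\geq4$. Then \eqref{eq:imag} holds for $n_i=e_i$ and $(a_1,a_2)=(c,2)$. Put $w=cv_1+2v_2$. The path in the proof of Lemma~\ref{lem:loop} has exponents $-w$, $cv_1-2v_2$ and $w$, and it bends by allowed integral amounts at the walls $e_1^\perp$ and $e_2^\perp$. Shrinking and perturbing it gives a generic broken line which ends as close to the origin as we like. Pair it with the straight broken line of exponent $-w$. By (S4) we get $\alpha(-w,-w,0)\neq0$.

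Hence every positive set containing $p=-w$ contains the origin. In the notation of Section~\ref{sec:reduction} we have $p\in E_1\setminus E_0$, so the image of $\{p\}$ in $E_1/E_0$ is not positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:origin}]
Let $S$ be seed convex, and write $S=\{f\leq1\}$ with $f$ seed convex. In case (a), Proposition~\ref{prop:dense} shows that $S$ is positive.

In case (b), take an acyclic initial seed, and let $x\in n^\perp$ be a general point of a wall. By (Q1) there is an $x$-stable representation, whose dimension $\beta$ is a multiple of $n$. If $\chi(\beta,\beta)>0$, then $x$ lies on a seed wall by Lemma~\ref{lem:real}. Otherwise $(x,n)$ is inert by Proposition~\ref{prop:imag}. So Lemma~\ref{lem:criterion} applies.

In case (c) we may assume infinite type. Put $b=|\epsilon_{12}|$ and $c=|\epsilon_{21}|$. By \cite[Example~1.15]{GHKK}, a general point $x\in n^\perp$ of a wall is of one of two kinds. Either it lies on a facet of a chamber, and hence on a seed wall. Or $n=a_1e_1+a_2e_2$ satisfies \eqref{eq:imag}, and $x=y-tw_n$ with $y\in e_1^\perp\cap e_2^\perp$ and $t>0$. In the second case $f'(y;-w_n)\geq0$ by Lemmas~\ref{lem:seedwall} and~\ref{lem:loop}, so $(x,n)$ is inert. Again Lemma~\ref{lem:criterion} applies.
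\end{proof}

\subsection{A seed convex polytope which is not positive}

We now take the quiver of Theorem~\ref{thm:example}. In the coordinates $(x_0,x_1,x_2,x_3)$,
\[
v_0=(0,1,0,0),\quad v_1=(-1,0,2,-2),\quad v_2=(0,-2,0,2),\quad v_3=(0,2,-2,0).
\]
These vectors are independent. Put $\delta=e_1+e_2+e_3$ and
\[
n=e_0+2\delta,\qquad w=w_n=(-2,1,0,0),\qquad x^*=(6,-1,-1,-1)\in n^\perp .
\]
The point $x^*$ lies in the open convex cone
\[
U=\{x:\ x_1,x_2,x_3<0,\ \ x_0+x_1+2x_2+2x_3>0\}.
\]
We will show that $U$ meets a wall of $\scat$ but no seed wall.

We first need a supply of seed convex functions. For a Laurent polynomial $G=\sum_{\nu\in N}c_\nu y^\nu$, put $G^\trop(x)=\max_{c_\nu\neq0}\lra{\nu,x}$. Write $y_i=y^{e_i}$, and call the numbers $\lra{\nu,v_k}$, $k=0,\dots,3$, the \emph{heights} of $\nu$. Let
\[
F_1=1+y_1+2y_1y_3+y_1y_3^2+2y_1y_2y_3^2+y_1y_2^2y_3^2+y_1^2y_2^2y_3^2,
\]
and define $F_2$ and $F_3$ by cyclically shifting the indices $1,2,3$. Let $u,u_1,u_2,u_3\in\frac12N$ be the covectors with heights
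\[
(-1,1,0,0),\qquad(-2,1,0,0),\qquad(-2,0,1,0),\qquad(-2,0,0,1).
\]
Explicitly, $u=-e_0-\delta$ and $u_3=-n-\frac12e_2$.

\begin{lemma}\label{lem:functions}
The functions $g=u+(F_1+y^n)^\trop$ and $g_j=u_j+F_j^\trop$, $j=1,2,3$, are seed convex. On $U$ we have $g=\max(u,u+n)$ and $g_j=u_j$.
\end{lemma}

\begin{proof}
The second claim is immediate. For the first, recall that $\cX$-mutation at $k$ rewrites $y^\nu$ as $y^\nu(1+y_k)^{-\lra{\nu,v_k}}$. This replaces $G^\trop$ by $G^\trop\circ T_k^{-1}$. So $G^\trop$ is seed convex if $G$ is a Laurent polynomial in every seed. By \cite[Theorem~3.9]{GHK} it is enough to check the four adjacent seeds. That is, for each $k$ and each $h>0$, the part of $G$ of $k$-th height $h$ must be divisible by $(1+y_k)^h$.

The heights of $a_1e_1+a_2e_2+a_3e_3$ are $(a_1,\,2a_2-2a_3,\,2a_3-2a_1,\,2a_1-2a_2)$, and those of $u+n$ are $(1,0,0,0)$. The terms of $G=y^u(F_1+y^n)$ with positive $k$-th height are therefore $y^u$ times the following.
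\[
\begin{array}{c|cccc}
k&0&1&2&3\\ \hline
\text{height}&1&1&2&2\\
\text{terms}&y^{2\delta}(1+y_0)&(1+y_1)(1+y_1y_2^2y_3^2)&y_1y_3^2(1+y_2)^2&y_1(1+y_3)^2
\end{array}
\]
So $g$ is seed convex. No term of $y^{u_j}F_j$ has positive $0$-th height, and the other three conditions follow from the table by cyclic symmetry. Squaring to make the exponents integral shows that $2g_j$ is seed convex.
\end{proof}

\begin{lemma}\label{lem:noseed}
No seed wall meets $U$.
\end{lemma}

\begin{proof}
Otherwise a seed wall contains a point $x\in U$ which is general in a hyperplane $\nu^\perp$, with $\nu=\sum\nu_ie_i\in N^+$ primitive. If a seed convex function equals a linear function $\ell$ near $x$, then Lemma~\ref{lem:seedwall} gives $\lra{\ell,w_\nu}\leq0$. Applied to $g_j$, this says that $\nu_j\leq2\nu_0$ for $j=1,2,3$. Hence $\nu_0>0$ and $0=\lra{\nu,x}\geq\nu_0\lra{n,x}$, with equality only if $\nu=n$.

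\textbf{Case 1}: $\nu\neq n$. Then $\lra{n,x}<0$, so $g=u$ near $x$. This gives $\nu_1\leq\nu_0$, and so
\[
0=\lra{\nu,x}\geq\nu_0(x_0+x_1+2x_2+2x_3)>0,
\]
a contradiction.

\textbf{Case 2}: $\nu=n$. We use the behavior of semistable modules under mutation, as in \cite{Mou}. Name the double arrows $a_i:1\to2$, $b_i:2\to3$ and $c_i:3\to1$, for $i=1,2$. A very general potential over $\mathbb C$ is non-degenerate (\cite[Corollary~7.4]{DWZ1}). Its cubic part is a general $2\times2\times2$ tensor. After a linear change of arrows it therefore has the form
\[
W=a_1b_1c_1+a_2b_2c_2+(\text{cycles of length at least }6).
\]
Let $B$ be the module of dimension $n$ whose seven basis vectors form a tree as follows. The tree starts with the arrow $0\to1$, and from the head of this arrow there grow two branches
\[
1\xrightarrow{a_1}2\xrightarrow{b_2}3\xrightarrow{c_1}1,\qquad\qquad1\xrightarrow{a_2}2\xrightarrow{b_1}3.
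\]
The paths $a_ib_i$, $b_ic_i$, $c_ia_i$ and all paths of length at least $5$ act as zero. So $B$ is a nilpotent module over the Jacobian algebra. Interchanging the subscripts of the arrows gives a second such module $B'$. The two are not isomorphic, as $c_2$ acts as zero on $B$ only. Both are generated at the vertex $0$. Their proper submodules are thus supported on $\{1,2,3\}$, and both are $x$-semistable.

The finite dimensional nilpotent modules form a heart $\mathcal H$ in the finite dimensional derived category of the Ginzburg algebra. By Keller-Yang \cite{KY} (see also \cite[Section~7]{BS}), each of the two tilts of $\mathcal H$ at a simple module $S_k$ is the corresponding heart for the mutated quiver with potential. Besides $-e_k$, the classes of the new simple objects are $e_i+[\epsilon_{ik}]_+e_k$ for the tilt containing $S_k[1]$, and $e_i+[\epsilon_{ki}]_+e_k$ for the tilt containing $S_k[-1]$. Use the first tilt if $x_k<0$ and the second if $x_k>0$. In both cases the values of $x$ on the new simple objects are the coordinates of $T_kx$ in the mutated seed.

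An $x$-semistable object $X$ lies in the new heart and is still semistable there. Indeed, if $x_k<0$ then $\Hom(X,S_k)=0$, so $X$ lies in the new heart. A subobject $L$ of $X$ there is an object of $\mathcal H$ with a map to $X$ whose kernel is a sum of copies of $S_k$. Hence $x(L)\leq0$. The case $x_k>0$ is dual.

Follow the mutation sequence defining the seed wall up to the first seed $\s$ in which a coordinate $\lra{e_{k;\s},T_\s x}$ vanishes. The resulting heart contains $B$ and $B'$. Their common class is primitive, and $x$ vanishes on it. Since $x$ is general, it is the class of the $k$-th simple object. Thus $B$ and $B'$ are both isomorphic to that object, a contradiction.
\end{proof}

\begin{lemma}\label{lem:wall}
Arbitrarily close to $x^*$ there are points in the relative interior of a wall of $\scat$ with scattering function $(1+z^w)^c$, $c>0$.
\end{lemma}

\begin{proof}
Let $\scat'$ be the scattering diagram obtained by freezing the direction $0$. By uniqueness of consistent scattering diagrams, it is equivalent to the set of walls of $\scat$ whose normal $\nu$ has $\nu_0=0$. Let $\Psi$ be its path ordered product from the positive to the negative chamber. By \cite[Theorem~3.5, Proposition~3.8]{GHKK}, $\Psi(z^{v_0})$ is the sum of the final monomials of the broken lines of $\scat'$ with initial exponent $v_0$ and a fixed generic endpoint in the negative chamber.

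In the coordinates $(x_1,x_2,x_3)$, consider the path with initial exponent $v_0$ and endpoint $(-1,-1,-1)$ which bends by $v_1$, $2v_2$, $2v_3$, $v_1$ at the points
\[
(0,5,-3),\qquad(-\tfrac52,0,2),\qquad(\tfrac12,-2,0),\qquad(0,-1,-1).
\]
Its exponents are $(1,0,0)$, $(1,2,-2)$, $(-3,2,2)$, $(1,-2,2)$, $(1,0,0)$, and every bend is allowed by an initial wall. The path persists when the endpoint is perturbed. So $z^w$ has a positive coefficient in $\Psi(z^{v_0})$.

Now work to a large finite order. Join a generic point $P^+\in\R_{>0}^3$ to a generic point $P^-$ near $(-1,-1,-1)$ by a generic path. For large $R$, the lifts of this path to $x_0=R$ and to $x_0=-R$ meet only walls with $\nu_0=0$. So both have path ordered product $\Psi$. The vertical segment over $P^+$ stays in $C^+$ and the adjacent chamber $\{x_0\leq0,\ x_1,x_2,x_3\geq0\}$, so its product is the wall crossing $\mathfrak p_0$ of $e_0^\perp$. By consistency, the vertical segment over $P^-$ has product $\Psi\mathfrak p_0\Psi^{-1}$.

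The logarithms of wall crossings are series in the derivations $X_\nu=z^{w_\nu}\partial_\nu$. These satisfy
\[
[X_\nu,X_{\nu'}]=\{\nu',\nu\}X_{\nu+\nu'},\qquad X_\nu(z^{w_{\nu'}})=\{\nu',\nu\}z^{w_{\nu+\nu'}}.
\]
So conjugation by $\Psi$ acts on the $X_\nu$ as $\Psi$ acts on the $z^{w_\nu}$. Modulo the $X_\nu$ with $\nu_0\geq2$ we have $\log\mathfrak p_0=X_{e_0}$. Hence $X_n$ occurs in $\log(\Psi\mathfrak p_0\Psi^{-1})$. All walls crossed by the vertical segment over $P^-$ have $\nu_0\geq1$, so this term must come from a wall with function $(1+z^w)^c$. The segment crosses that wall in its relative interior, near $x^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We first build a seed convex polytope with a vertex on the ray through $x^*$, and then cut off that vertex.

Covectors with non-positive heights are cluster functionals, so they are seed convex. Let $h_0$ be the maximum of $g$, $g_1$, $g_2$, $g_3$ and the four covectors whose vector of heights is minus a standard basis vector. Together with $u+n$, $u_1$, $u_2$, $u_3$, these four covectors positively span $N_\R$. Thus $h_0>0$ away from the origin.

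Choose affinely independent rational covectors $\xi_0,\dots,\xi_3$ with negative heights and a common value at $x^*$. For a small rational $\varepsilon>0$, put
\[
h=\max\Bigl(g+7g_3+\varepsilon\max_j\xi_j,\ \ \varepsilon h_0\Bigr).
\]
This function is seed convex, rational piecewise linear, and positive away from the origin. We have $g(x^*)=-3$ and $g_3(x^*)=\frac12$, so near $x^*$ the first term is the larger one. Hence
\[
\partial h(x^*)=u+7u_3+[0,1]\,n+\varepsilon\operatorname{conv}(\xi_0,\dots,\xi_3),
\]
which is three dimensional. Let $\ell$ be a rational point of its relative interior. Then $\ell\leq h$, with equality only on the ray through $x^*$. Since $\lra{u,w}=1$ and $\lra{u_3,w}=\lra{n,w}=0$, we also have $\lra{\ell,w}>0$.

For a rational $\varepsilon'>0$ put $f=\max(h,(1+\varepsilon')\ell)$. If $\varepsilon'$ is small, the closed cone $\{(1+\varepsilon')\ell\geq h\}$ lies in $U\cup\{0\}$. Outside this cone $f=h$. On $U$ every $T_\s$ is linear, by Lemma~\ref{lem:noseed}. So every $f\circ T_\s^{-1}$ is locally convex away from the origin, and hence convex. Thus $f$ is seed convex.

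After multiplying $f$ by a positive integer, it equals an integral covector $\ell'$ on an open cone $U'$ containing $x^*$, with $\lra{\ell',w}>0$. The set $S=\{f\leq1\}$ is a compact seed convex rational polytope with the origin in its interior.

By Lemma~\ref{lem:wall}, some integral point $r_0\in U'$ lies in the relative interior of a wall with function $(1+z^w)^c$. Choose an integral $m$ with $\lra{n,m}>0$. For a large integer $j$, the points
\[
p=jr_0+m,\qquad q=jr_0-m-w,\qquad r=2jr_0
\]
lie in $U'$. Take a generic endpoint near $r$ on the side $\lra{n,\cdot}<0$. It is reached by a broken line with initial exponent $p$ which bends by $w$ at this wall, and by the straight broken line with exponent $q$. Their final exponents sum to $r$, so $\alpha(p,q,r)\neq0$ by (S4). The positive integers $a=f(p)$ and $b=f(q)$ satisfy $p\in aS$ and $q\in bS$, but
\[
f(r)=a+b+\lra{\ell',w}>a+b.
\]
So $r\notin(a+b)S$, and $S$ is not positive.
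\end{proof}

\begin{thebibliography}{GHKK18}

\bibitem[Bon81]{Bon} K.~Bongartz, \textsl{Tilted algebras}, in Representations of algebras, Lecture Notes in Math. \textbf{903}, 26--38, Springer, 1981.

\bibitem[Bri17]{Bri} T.~Bridgeland, \textsl{Scattering diagrams, Hall algebras and stability conditions}, Algebr. Geom. \textbf{4}, 523--561 (2017).

\bibitem[BS15]{BS} T.~Bridgeland and I.~Smith, \textsl{Quadratic differentials as stability conditions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{121}, 155--278 (2015).

\bibitem[CK06]{CK} P.~Caldero and B.~Keller, \textsl{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{39}, 983--1009 (2006).

\bibitem[CMMM]{CMMM} M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller, \textsl{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.

\bibitem[CMN]{CMN} M.-W.~Cheung, T.~Magee and A.~N\'ajera Ch\'avez, \textsl{Compactifications of cluster varieties and convexity}, arXiv:1912.13052.

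\bibitem[CMQ]{CMQ} Q.~Chen, T.~Mandel and F.~Qin, \textsl{Stability scattering diagrams and quiver coverings}, arXiv:2306.04104.

\bibitem[DW11]{DW} H.~Derksen and J.~Weyman, \textsl{The combinatorics of quiver representations}, Ann. Inst. Fourier \textbf{61}, 1061--1131 (2011).

\bibitem[DWZ08]{DWZ1} H.~Derksen, J.~Weyman and A.~Zelevinsky, \textsl{Quivers with potentials and their representations I: Mutations}, Selecta Math. \textbf{14}, 59--119 (2008).

\bibitem[DWZ10]{DWZ2} H.~Derksen, J.~Weyman and A.~Zelevinsky, \textsl{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23}, 749--790 (2010).

\bibitem[EHM]{EHM} L.~Escobar, M.~Harada and C.~Manon, \textsl{Geometric families of degenerations from mutations of polytopes}, arXiv:2408.01785.

\bibitem[FG09]{FG} V.~Fock and A.~Goncharov, \textsl{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42}, 865--930 (2009).

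\bibitem[FM]{FM} J.~B.~Fr\'ias-Medina and T.~Magee, \textsl{Fundamentals of broken line convex geometry}, arXiv:2407.02427.

\bibitem[FZ03]{FZ2} S.~Fomin and A.~Zelevinsky, \textsl{Cluster algebras II: Finite type classification}, Invent. Math. \textbf{154}, 63--121 (2003).

\bibitem[FZ07]{FZ4} S.~Fomin and A.~Zelevinsky, \textsl{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143}, 112--164 (2007).

\bibitem[GHK15]{GHK} M.~Gross, P.~Hacking and S.~Keel, \textsl{Birational geometry of cluster algebras}, Algebr. Geom. \textbf{2}, 137--175 (2015).

\bibitem[GHKK18]{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \textsl{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31}, 497--608 (2018).

\bibitem[KY11]{KY} B.~Keller and D.~Yang, \textsl{Derived equivalences from mutations of quivers with potential}, Adv. Math. \textbf{226}, 2118--2168 (2011).

\bibitem[Man16]{Man} T.~Mandel, \textsl{Tropical theta functions and log Calabi-Yau surfaces}, Selecta Math. \textbf{22}, 1289--1335 (2016).

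\bibitem[Mou]{Mou} L.~Mou, \textsl{Scattering diagrams of quivers with potentials and mutations}, arXiv:1910.13714.

\bibitem[NZ12]{NZ} T.~Nakanishi and A.~Zelevinsky, \textsl{On tropical dualities in cluster algebras}, Contemp. Math. \textbf{565}, 217--226 (2012).

\bibitem[Sch92]{Sch} A.~Schofield, \textsl{General representations of quivers}, Proc. London Math. Soc. \textbf{65}, 46--64 (1992).

\bibitem[Yur20]{Yur1} T.~Yurikusa, \textsl{Density of $g$-vector cones from triangulated surfaces}, Int. Math. Res. Not. (2020).

\bibitem[Yur21]{Yur2} T.~Yurikusa, \textsl{Acyclic cluster algebras with dense $g$-vector fans}, arXiv:2107.13482.

\bibitem[Zho20]{Zhou} Y.~Zhou, \textsl{Cluster structures and subfans in scattering diagrams}, SIGMA \textbf{16}, Paper 013 (2020).

\end{thebibliography}

\end{document}
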